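\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bn}{{\bf n}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{A short proof of bifurcation for a free boundary problem\\ modeling a small arterial plaque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the early stage of atherosclerosis, a plaque can be modeled as a thin layer with a free boundary, in which LDL, HDL, foam cells and the pressure satisfy a coupled nonlinear system. Zhao and Hu proved that non-radial stationary plaques bifurcate from the radially symmetric ones in the modes $n\ge2$. We give a short, self-contained proof of their theorem. We combine the two boundary conditions for the pressure into a Robin condition, after which one energy estimate controls the whole system. The bifurcation points are then found by shooting from the vessel wall and applying Taylor's formula.
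\end{abstract}

\section{Introduction}
Atherosclerosis starts with a thin deposit, called a plaque, on the inner wall of an artery. Its growth depends on the balance between two kinds of cholesterol. Macrophages that take up oxidized low density lipoprotein (LDL) turn into foam cells, and high density lipoprotein (HDL) reverses this change. Free boundary models of the process were developed by Hao and Friedman \cite{HF,FH}. For a reduced model, Friedman, Hao and Hu \cite{FHH} constructed thin radially symmetric stationary plaques. Zhao and Hu \cite{ZH} then showed that asymmetric stationary plaques bifurcate from them. The purpose of this paper is to give a simpler proof of that result.

The cross section of the artery is the unit disk. The plaque occupies the region $\Omega$ between the wall $\{r=1\}$ and a free boundary $\Gamma$. Let $L$ and $H$ be the concentrations of LDL and HDL, $F$ the density of foam cells, $M_0-F$ the density of macrophages, and $p$ the pressure. The stationary problem is
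\begin{align}
-\Delta L&=-k_1\frac{(M_0-F)L}{K_1+L}-\rho_1L,\label{e1}\\
-\Delta H&=-k_2\frac{HF}{K_2+F}-\rho_2H,\label{e2}\\
-D\Delta F-\nabla F\cdot\nabla p&=k_1\frac{(M_0-F)L}{K_1+L}-k_2\frac{HF}{K_2+F}\nonumber\\
&\qquad-\lambda\frac{F(M_0-F)L}{M_0(\gamma+H)}+(\rho_3-\rho_4)\frac{(M_0-F)F}{M_0},\label{e3}\\
-\Delta p&=\frac1{M_0}\Big[\lambda\frac{(M_0-F)L}{\gamma+H}-\rho_3(M_0-F)-\rho_4F\Big]\label{e4}
\end{align}
in $\Omega$, with the boundary conditions
\begin{align}
&\p_rL=\p_rH=\p_rF=\p_rp=0&&\text{on } r=1,\label{e5}\\
&\p_\bn L+\beta_1(L-L_0)=\p_\bn H+\beta_1(H-H_0)=\p_\bn F+\beta_2F=0&&\text{on }\Gamma,\label{e6}\\
&p=\kappa,\qquad \p_\bn p=0&&\text{on }\Gamma.\label{e7}
\end{align}
Here $\bn$ is the unit normal pointing out of $\Omega$, and $\kappa$ is the curvature of $\Gamma$, equal to $-1/R$ on the circle $r=R$.

We use the parameters of \cite{ZH}. All constants other than $L_0$ and $\rho_4$ are fixed and positive. The thickness $\epsilon$ of the radial plaque is small, and the bifurcation parameter is
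\[
\mu=\frac1\epsilon\big[\lambda L_0-\rho_3(\gamma+H_0)\big],
\]
which is varied through $L_0$. The constant $\rho_4$ takes the value $\rho_4(\epsilon,\mu)$ for which the annulus $\{1-\epsilon<r<1\}$ is stationary (Theorem \ref{radial}). For fixed $\epsilon$, a value of $\mu$ is a \emph{bifurcation point} if the radial solution there is a limit, in the H\"older norms of Section \ref{prep}, of solutions outside this radial family. Set
\begin{equation}\label{muc}
\mu_c=\frac{\rho_3}{\beta_1}\Big\{(\gamma+H_0)\Big(\frac{\lambda k_1M_0}{\lambda K_1+\rho_3(\gamma+H_0)}+\rho_1\Big)-\rho_2H_0\Big\},
\qquad \bar\mu_m=(\gamma+H_0)m^2(1-m^2).
\end{equation}

Symmetry-breaking bifurcation has long been studied in free boundary models of tumor growth; see \cite{FR,FF,CE}. The usual method reduces the problem to one equation on the free boundary, computes its linearization mode by mode, and applies the Crandall--Rabinowitz theorem \cite{CR}. Hao and Zheng \cite{HZ} used it for a different plaque model whose radial solutions are explicit. The system \eqref{e1}--\eqref{e7} has no explicit solution. The proof in \cite{ZH}, which is the only one known to us, makes up for this with Schauder estimates uniform in $\epsilon$, supersolutions, continuation arguments, second order expansions in the size of the perturbation, and Green's function bounds for every mode. These estimates were refined in \cite{ZH2} to treat the mode $n=1$, which we do not consider. We prove the following statement, which contains \cite[Theorem 1.1]{ZH}.

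\begin{thm}\label{main}
For each integer $n\ge2$ there is $E>0$ such that, for $0<\epsilon<E$, the interval $I_n=\{\mu:|\mu-\bar\mu_n|<\gamma+H_0\}$ contains exactly one bifurcation point $\mu_n$ of \eqref{e1}--\eqref{e7}. It satisfies $|\mu_n-\bar\mu_n|\le C_n\epsilon$. If $\mu_n>\mu_c$, then $C_n$ can be taken independent of $n$, and in particular
\[
\mu_n=(\gamma+H_0)n^2(1-n^2)+O(n^5\epsilon).
\]
A smooth curve of symmetry-breaking solutions leaves the radial family at $\mu=\mu_n$. Their free boundaries are
\[
r=1-\epsilon+\tau\cos(n\theta)+O(\tau^2),\qquad |\tau|\ll\epsilon,
\]
and they satisfy $0<L<L_0$, $0<H<H_0$ and $0<F<M_0$.
\end{thm}

\begin{rem}
In \cite{ZH} the radial solutions are constructed only for $\mu>\mu_c$. Up to an error $O(\epsilon)$, this is the biologically meaningful range $\rho_4>0$; see \eqref{rho4}. Our proof does not use the sign of $\rho_4$, so it also gives a branch when $\mu_n\le\mu_c$. In that additional range we make no claim about the growth of $C_n$.
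\end{rem}

We keep the general method described above, and the choice of parameters and the first order expansion of the radial solution come from \cite{FHH,ZH}. Two changes remove the technical estimates.

First, on a given domain we impose $\p_\bn p+p=\kappa$ in place of $p=\kappa$. Recombining overdetermined boundary conditions in this way is a known device in numerical work on free boundaries; see, e.g., \cite{T}. Here it gives all four unknowns a Robin condition, and in a thin annulus the Robin Laplacian dominates every coupling term. The resulting energy estimate solves the problem on perturbed domains and also rules out all high modes.

Second, we solve each ordinary differential equation by shooting from the wall $r=1$. The solution is then smooth in $(\epsilon,\mu)$ up to and including $\epsilon=0$. The asymptotics of $\mu_n$ and the transversality condition both follow from Taylor's formula.

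The radial solutions are constructed in Section 2. In Section 3 we reduce the problem to an equation on the free boundary, and in Section 4 we prove Theorem \ref{main}. The Appendix contains the standard facts that we use. No result of \cite{FHH,ZH,ZH2} is assumed.

\section{Radially symmetric stationary solution}
\subsection{A Robin formulation}
Let $e_1,\dots,e_4$ be the standard basis of $\RR^4$, and write
\[
U=(L,H,F,p),\qquad U_0=(L_0,H_0,0,0),\qquad B=\operatorname{diag}(\beta_1,\beta_1,\beta_2,1),\qquad R=1-\epsilon.
\]
Equations \eqref{e1}--\eqref{e4} take the form $-\Delta U=f(U,\nabla U)$ with $f=(f^L,f^H,f^F,f^p)$. The gradient enters only through the term $D^{-1}\nabla F\cdot\nabla p$ in $f^F$. Consider the problem
\begin{equation}\label{robin}
-\Delta U=f(U,\nabla U)\ \text{ in }\Omega,\qquad \p_rU=0\ \text{ on } r=1,\qquad \p_\bn U+B(U-U_0)=\kappa e_4\ \text{ on }\Gamma.
\end{equation}
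The last component of the condition on $\Gamma$ says that $p-\kappa=-\p_\bn p$. Therefore \emph{a solution of \eqref{robin} solves \eqref{e1}--\eqref{e7} as soon as one of the two conditions in \eqref{e7} holds}. Conversely, every solution of \eqref{e1}--\eqref{e7} solves \eqref{robin}.

\subsection{A small radially symmetric stationary solution}
The next lemma will be used for the radial solution and again for its linearization. Throughout, ``smooth'' means $C^\infty$.

\begin{lem}\label{shoot}
Let a parameter $\sigma$ range over a compact set $K\subset\RR^d$. Let $b(\epsilon,\sigma)\in\RR^4$ be smooth near $\{0\}\times K$, and put $a_0=B^{-1}b(0,\sigma)$. Let $\phi(r,y,z,\epsilon,\sigma)\in\RR^4$ be smooth near the points $(1,a_0,0,0,\sigma)$, and let $\phi_0$ be its value there. For small $|\epsilon|$, the problem
\[
-y''-\frac{y'}r=\phi(r,y,y',\epsilon,\sigma),\qquad y'(1)=0,\qquad -y'(R)+By(R)=b(\epsilon,\sigma)
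\]
has a unique solution with $y(1)$ near $a_0$. It is smooth in $(r,\epsilon,\sigma)$ near $\{1\}\times\{0\}\times K$. For $R\le r\le1$, uniformly in $\sigma\in K$,
\begin{equation}\label{taylor}
y'(r)=(1-r)\phi_0+O(\epsilon^2),\qquad y(r)=B^{-1}\big(b(\epsilon,\sigma)+\epsilon\phi_0\big)+O(\epsilon^2).
\end{equation}
\end{lem}

\begin{proof}
The solution $Y(r;a,\epsilon,\sigma)$ of the differential equation with $Y(1)=a$, $Y'(1)=0$ is smooth in all its arguments near the points $(1;a_0,0,\sigma)$. It remains to solve
\[
T(a,\epsilon,\sigma):=(-Y'+BY)\big|_{r=1-\epsilon}-b(\epsilon,\sigma)=0.
\]
Since $T(a,0,\sigma)=B(a-a_0)$, the implicit function theorem and the compactness of $K$ give a unique smooth solution $a(\epsilon,\sigma)$ near $a_0$. By smoothness, $y''=-\phi_0+O(\epsilon)$ on $[R,1]$, and integration gives the first formula in \eqref{taylor}. Hence $y(r)=y(R)+O(\epsilon^2)$, and the second formula follows from $By(R)=b+y'(R)$.
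\end{proof}

Let $\bar L=\rho_3(\gamma+H_0)/\lambda$ and $\bar U=(\bar L,H_0,0,-1)$. Then $L_0=\bar L+\epsilon\mu/\lambda$ and $f^p(\bar U)=0$. Direct substitution gives
\begin{gather*}
w:=B^{-1}f(\bar U,0)=\Big(-\frac{\bar L}{\beta_1}\Big[\frac{k_1M_0}{K_1+\bar L}+\rho_1\Big],\ -\frac{\rho_2H_0}{\beta_1},\ \frac{k_1M_0\bar L}{\beta_2D(K_1+\bar L)},\ 0\Big),\\
\nabla f^p(\bar U)=\Big(\frac\lambda{\gamma+H_0},\ -\frac{\rho_3}{\gamma+H_0},\ -\frac{\rho_4}{M_0},\ 0\Big).
\end{gather*}
Note that $w_1,w_2<0<w_3$. By \eqref{muc},
\begin{equation}\label{Phi0}
\Phi_0(\mu,\rho_4):=\frac\mu{\gamma+H_0}+\nabla f^p(\bar U)\cdot w=\frac{\mu-\mu_c}{\gamma+H_0}-\frac{w_3}{M_0}\rho_4 .
\end{equation}

\begin{thm}\label{radial}
Let $I$ be a compact interval. There are a function $\rho_4(\epsilon,\mu)$, smooth near $\{0\}\times I$, and a function $U_*(r;\epsilon,\mu)=(L_*,H_*,F_*,p_*)$, smooth near $\{1\}\times\{0\}\times I$, with the following properties. The function $U_*$ satisfies \eqref{e1}--\eqref{e4} for all $r$ in a fixed neighborhood of $1$. For small $\epsilon>0$ it solves \eqref{e1}--\eqref{e7} in $\Omega_*=\{R<r<1\}$. Uniformly for $\mu\in I$ and $R\le r\le1$,
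\begin{gather}
U_*=(L_0,H_0,0,-1/R)+\epsilon w+O(\epsilon^2),\qquad p_*''(R)=O(\epsilon^2),\label{Ustar}\\
\Phi_0(\mu,\rho_4(0,\mu))=0,\qquad\text{that is,}\qquad \rho_4(0,\mu)=\frac{M_0(\mu-\mu_c)}{w_3(\gamma+H_0)}.\label{rho4}
\end{gather}
\end{thm}

\begin{proof}
Let $K$ be a compact rectangle in the $(\mu,\rho_4)$ plane whose interior contains the part of the line $\Phi_0=0$ lying over $I$. Apply Lemma \ref{shoot} to the radial form of \eqref{robin}, with $\sigma=(\mu,\rho_4)$ and $b=BU_0-e_4/R$. Then $a_0=\bar U$ and $\phi_0=Bw$, so the solution $U$ has the first expansion in \eqref{Ustar}. Consequently
\begin{equation}\label{fp}
f^p(U)=\epsilon\,\Phi_0(\mu,\rho_4)+O(\epsilon^2)\quad\text{on }[R,1],\qquad
p'(R)=\frac1R\int_R^1f^p(U)\,r\,dr=\epsilon^2\Phi_0+O(\epsilon^3).
\end{equation}
Since $p'(R)$ is smooth in $(\epsilon,\mu,\rho_4)$, Taylor's formula gives $p'(R)=\epsilon^2\Phi(\epsilon,\mu,\rho_4)$ with $\Phi$ smooth and $\Phi|_{\epsilon=0}=\Phi_0$. As $\p\Phi_0/\p\rho_4<0$, the implicit function theorem gives a smooth solution $\rho_4(\epsilon,\mu)$ of $\Phi=0$ that satisfies \eqref{rho4}.

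Let $U_*$ be the corresponding solution. Then $p_*'(R)=0$, so $U_*$ solves \eqref{e1}--\eqref{e7}. Finally, $\Phi_0(\mu,\rho_4(\epsilon,\mu))=O(\epsilon)$, so \eqref{fp} gives $p_*''(R)=-f^p(U_*(R))=O(\epsilon^2)$.
\end{proof}

\begin{rem}
These are the radial solutions used in \cite{ZH}. Indeed, take any radial solution in $\Omega_*$ with $(\mu,\rho_4)\in K$, $0\le L\le L_0$, $0\le H\le H_0$ and $0\le F\le M_0$. Integration from $r=1$ gives $L',H',p'=O(\epsilon)$, and Gronwall's inequality then gives $F'=O(\epsilon)$. The boundary conditions force $U(1)=\bar U+O(\epsilon)$. Thus $U$ is the solution given by Lemma \ref{shoot}, and $\rho_4$ is the only zero of the strictly decreasing function $\Phi(\epsilon,\mu,\cdot)$.
\end{rem}

\subsection{The Crandall--Rabinowitz theorem}
We need the following form of \cite[Theorems 1.7 and 1.18]{CR}.

\begin{thm}\label{CRthm}
Let $X,Y$ be real Banach spaces, and let $\cF$ be a smooth map from a neighborhood of $(0,\mu_0)\in X\times\RR$ to $Y$, with $\cF(0,\mu)=0$. Assume that $\cF_x(0,\mu_0)$ has a one-dimensional kernel spanned by $x_0$, that its range has codimension one, and that $\cF_{\mu x}(0,\mu_0)x_0$ is not in this range. Then the zeros of $\cF$ near $(0,\mu_0)$ consist of the line $x=0$ and a smooth curve $(x(\tau),\mu(\tau))$ with $x(\tau)=\tau x_0+O(\tau^2)$ and $\mu(0)=\mu_0$.
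\end{thm}

\section{Bifurcations -- preparations}\label{prep}
From now on $\mu$ lies in a fixed compact interval $I$, $\rho_4=\rho_4(\epsilon,\mu)$, and $\epsilon>0$ is small. Constants $C$ depend only on $I$ and the fixed parameters. We write $\|\cdot\|$ for the norm of $L^2(\Omega_*)$, and $\|\cdot\|_{\Gamma_*}$ for the $L^2$ norm on $\Gamma_*=\{r=R\}$.

\subsection{An energy estimate}
Linearizing \eqref{robin} at $U_*$ leads to problems of the form
\begin{equation}\label{lin}
-\Delta W=A_0W+A_1\p_rW\ \text{ in }\Omega_*,\qquad \p_rW=0\ \text{ on }r=1,\qquad -\p_rW+BW=b\ \text{ on }\Gamma_*.
\end{equation}
Here $A_0=\p_Uf(U_*,\nabla U_*)$ and $A_1z=D^{-1}(p_*'z_3+F_*'z_4)e_3$. By Theorem \ref{radial}, the matrices $A_0,A_1$ are smooth functions of $(r,\epsilon,\mu)$ near $\{1\}\times\{0\}\times I$. In particular, they are uniformly bounded.

\begin{lem}\label{energy}
For small $\epsilon$, every solution $W\in C^2(\overline\Omega_*;\RR^4)$ of \eqref{lin} satisfies $\|W\|\le C\sqrt\epsilon\,\|b\|_{\Gamma_*}$.
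\end{lem}

\begin{proof}
Let $N^2=\|\nabla W\|^2+\|W\|_{\Gamma_*}^2$. The thin-annulus inequality \eqref{thin1} gives $\|W\|\le C\sqrt\epsilon\,N$. Multiply \eqref{lin} by $W$ and integrate by parts:
\[
\min(\beta_1,\beta_2,1)\,N^2\le C\|W\|\big(\|W\|+\|\nabla W\|\big)+\|b\|_{\Gamma_*}\|W\|_{\Gamma_*}\le C\sqrt\epsilon\,N^2+\|b\|_{\Gamma_*}N.
\]
For small $\epsilon$ it follows that $N\le C\|b\|_{\Gamma_*}$, which proves the lemma.
\end{proof}

\subsection{The problem on perturbed domains}
In the rest of this section $\epsilon$ is fixed, so no uniformity in $\epsilon$ is needed. Fix $0<\alpha<1$. Let $X^{l+\alpha}$ be the space of $2\pi$-periodic $C^{l+\alpha}$ functions of $\theta$, and let $X_e^{l+\alpha}$ be its subspace of even functions. For small $S\in X^{3+\alpha}$ put $h=R+S$, $\Omega_S=\{h(\theta)<r<1\}$ and $\Gamma_S=\{r=h(\theta)\}$. On $\Gamma_S$,
\begin{equation}\label{geom}
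\p_\bn=\frac{-h\,\p_r+(h'/h)\,\p_\theta}{(h^2+h'^2)^{1/2}},\qquad
\kappa=-\frac{h^2+2h'^2-hh''}{(h^2+h'^2)^{3/2}}=-\frac1R+\frac{S+S''}{R^2}+O(\|S\|_{C^2}^2).
\end{equation}
The Hanzawa-type map \cite{Ha}
\[
\Theta_S(r,\theta)=\Big(r+\frac{1-r}\epsilon S(\theta),\,\theta\Big)
\]
is a diffeomorphism of $\overline\Omega_*$ onto $\overline\Omega_S$. Since $U_*$ is also defined on $\overline\Omega_S$, we may look for solutions in the form
\begin{equation}\label{ansatz}
U=U_*+V\circ\Theta_S^{-1},\qquad V\in Z:=\{V\in C^{2+\alpha}(\overline\Omega_*;\RR^4):\p_rV=0\text{ on }r=1\}.
\end{equation}
The condition on $V$ at $r=1$ is equivalent to \eqref{e5}.

\begin{lem}\label{solve}
Let $\mu_0$ be an interior point of $I$. For $(S,\mu)$ near $(0,\mu_0)$ in $X^{3+\alpha}\times\RR$, there is a unique small $V=V(S,\mu)\in Z$ for which \eqref{ansatz} solves \eqref{robin} in $\Omega_S$. The map $V$ is smooth, $V(0,\mu)=0$, and $W=V_S(0,\mu)S$ solves \eqref{lin} with
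\begin{equation}\label{bS}
b=b[S]:=(U_*''-BU_*')(R)\,S+R^{-2}(S+S'')\,e_4.
\end{equation}
\end{lem}

\begin{proof}
With $U$ given by \eqref{ansatz}, define
\[
\cG(V,S,\mu)=\Big(\big[\Delta U+f(U,\nabla U)\big]\circ\Theta_S,\ \ \big[\p_\bn U+B(U-U_0)-\kappa e_4\big]\circ\Theta_S\big|_{\Gamma_*}\Big).
\]
By the chain rule and \eqref{geom}, both entries are smooth functions of $r$, $\mu$ and the derivatives of $V$ and $S$ of order at most two. The second entry contains no second derivatives of $V$. Hence $\cG$ is a smooth map from a neighborhood of $(0,0,\mu_0)$ in $Z\times X^{3+\alpha}\times\RR$ to $C^\alpha(\overline\Omega_*;\RR^4)\times(X^{1+\alpha})^4$; see Appendix \ref{holder}. We have $\cG(0,0,\mu)=0$ and
\[
\cG_V(0,0,\mu)W=\big(\Delta W+A_0W+A_1\p_rW,\ (-\p_rW+BW)|_{\Gamma_*}\big).
\]
This operator is injective by Lemma \ref{energy}, so it is an isomorphism by Appendix \ref{holder}. The implicit function theorem now gives $V(S,\mu)$.

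The first entry of $\cG(0,S,\mu)$ vanishes for every small $S$, because $U_*$ satisfies the differential equations in $\Omega_S$. By \eqref{geom}, the second entry is $-b[S]+O(\|S\|_{C^2}^2)$. Thus $\cG_S(0,0,\mu)S=(0,-b[S])$. Differentiating $\cG(V(S,\mu),S,\mu)=0$ at $S=0$ gives the last assertion.
\end{proof}

For the solution of Lemma \ref{solve}, define
\[
\cF(S,\mu)=(p-\kappa)\big|_{\Gamma_S}=p_*(R+S)+V_4(S,\mu)\big|_{\Gamma_*}-\kappa\ \in X^{1+\alpha}.
\]
The map $\cF$ is smooth and $\cF(0,\mu)=0$. By Section 2.1, its zeros correspond exactly to the solutions of \eqref{e1}--\eqref{e7} near the radial one. The problem is invariant under $\theta\mapsto-\theta$. By the uniqueness in Lemma \ref{solve}, $\cF(S,\mu)$ is therefore even when $S$ is even.

\subsection{Fr\'echet derivative}
For an integer $m\ge0$, the function $W=y(r)\cos(m\theta)$ solves \eqref{lin} with $b=b[\cos(m\theta)]$ if and only if
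\begin{equation}\label{mode}
\begin{gathered}
-y''-\frac{y'}r=\Big(A_0-\frac{m^2}{r^2}\Big)y+A_1y',\qquad y'(1)=0,\\
-y'(R)+By(R)=b_m:=(U_*''-BU_*')(R)+\frac{1-m^2}{R^2}\,e_4.
\end{gathered}
\end{equation}
By Lemma \ref{energy}, the homogeneous version of this linear two-point problem has only the zero solution. Hence \eqref{mode} has exactly one solution $y_m$. Let $q_m$ be its fourth component, and define
\begin{equation}\label{Lambda}
\Lambda_m(\epsilon,\mu)=q_m(R)+\frac{m^2-1}{R^2}=q_m'(R)+p_*''(R).
\end{equation}
The two expressions agree by the boundary condition in \eqref{mode}, since $p_*'(R)=0$.

\begin{lem}\label{frechet}
The operator $\cF_S(0,\mu)$ is Fredholm of index zero from $X^{3+\alpha}$ to $X^{1+\alpha}$, and also from $X_e^{3+\alpha}$ to $X_e^{1+\alpha}$. For each $k\in\mathbb Z$, it multiplies the $k$-th Fourier coefficient of $S$ by $\Lambda_{|k|}(\epsilon,\mu)$.
\end{lem}

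\begin{proof}
Let $W=V_S(0,\mu)S$. By \eqref{geom} and $p_*'(R)=0$,
\[
\cF_S(0,\mu)S=W_4|_{\Gamma_*}-R^{-2}(S+S'')=R^{-2}(S-S'')+\big(W_4|_{\Gamma_*}-2R^{-2}S\big).
\]
On either pair of spaces, $S\mapsto S-S''$ is an isomorphism. The last bracket is a bounded operator into $X^{2+\alpha}$, hence a compact operator into $X^{1+\alpha}$. This proves the first claim.

The $k$-th Fourier coefficient of $W$ solves \eqref{mode} with $m=|k|$ and with $b_m$ replaced by $\widehat S(k)b_m$. By uniqueness it equals $\widehat S(k)y_m$. The second claim now follows from \eqref{Lambda}.
\end{proof}

\section{Bifurcations -- Proof of Theorem \ref{main}}
It remains to locate the zeros of the functions $\Lambda_m$.

\subsection{Estimates for a fixed mode}
\begin{lem}\label{low}
For each $m\ge0$ there is a function $\ell_m$, smooth near $\{0\}\times I$, such that for small $\epsilon>0$
\[
\Lambda_m(\epsilon,\mu)=\epsilon\,\ell_m(\epsilon,\mu),\qquad\text{and}\qquad \ell_m(0,\mu)=\frac{\mu-\bar\mu_m}{\gamma+H_0}.
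\]
\end{lem}

\begin{proof}
Apply Lemma \ref{shoot} to \eqref{mode} with $\sigma=\mu$. It shows that $y_m$, and hence $\Lambda_m$, extends smoothly across $\epsilon=0$. At $\epsilon=0$ we have $R=1$, $U_*(1)=\bar U$, $U_*'(1)=0$ and $U_*''(1)=-f(\bar U,0)=-Bw$. Therefore $a_0=-w+(1-m^2)e_4$. By \eqref{Phi0} and \eqref{rho4}, the fourth component of $\phi_0$ is
\[
-\nabla f^p(\bar U)\cdot w-m^2(1-m^2)=\frac\mu{\gamma+H_0}-m^2(1-m^2)=\frac{\mu-\bar\mu_m}{\gamma+H_0}.
\]
Now \eqref{taylor} and \eqref{Ustar} give
\[
\Lambda_m=q_m'(R)+p_*''(R)=\epsilon\,\frac{\mu-\bar\mu_m}{\gamma+H_0}+O(\epsilon^2),
\]
and the lemma follows from Taylor's formula.
\end{proof}

\subsection{Estimates for high modes}
\begin{lem}\label{high}
There are $m_0$ and $\epsilon_0>0$ such that $\Lambda_m(\epsilon,\mu)\ne0$ for all $m>m_0$, $0<\epsilon<\epsilon_0$ and $\mu\in I$.
\end{lem}

\begin{proof}
Take $\epsilon_0\le\frac12$ so small that Lemma \ref{energy} applies. Suppose that $m\ge1$ and $\Lambda_m=0$. Put $W=y_m\cos(m\theta)$ and $Q=W_4$. Since $|b_m|\le Cm^2$, Lemma \ref{energy} gives $\|W\|\le C\sqrt\epsilon\,m^2$. The two expressions in \eqref{Lambda} both vanish, so by \eqref{Ustar}
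\begin{equation}\label{both}
\|Q\|_{\Gamma_*}\ge m^2-1,\qquad |\p_rQ|\le C\epsilon^2\ \text{ on }\Gamma_*.
\end{equation}
We have $m\|Q\|=\|\p_\theta Q\|\le\|\nabla Q\|$. The trace inequality \eqref{thin2} then gives $\sqrt\epsilon\,\|Q\|_{\Gamma_*}\le C\|\nabla Q\|$. Multiply the equation $-\Delta Q=\nabla f^p(U_*)\cdot W$ by $Q$ and integrate by parts:
\[
\|\nabla Q\|^2\le C\|W\|\,\|Q\|+C\epsilon^2\|Q\|_{\Gamma_*}\le C\sqrt\epsilon\,m\,\|\nabla Q\|.
\]
Thus $\|Q\|_{\Gamma_*}\le C\epsilon^{-1/2}\|\nabla Q\|\le Cm$. Together with \eqref{both} this gives $m^2-1\le Cm$, so $m$ is bounded independently of $\epsilon$ and $\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $n\ge2$, and let $I$ be the closure of $I_n$.

\medskip\noindent\textbf{\textit{Step 1.}} By Lemma \ref{low}, uniformly on $I$,
\[
\ell_n=\frac{\mu-\bar\mu_n}{\gamma+H_0}+O(\epsilon),\qquad \p_\mu\ell_n=\frac1{\gamma+H_0}+O(\epsilon).
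\]
For small $\epsilon$, the function $\Lambda_n$ therefore has exactly one zero $\mu_n$ in $I$. This zero lies in $I_n$, and
\[
|\mu_n-\bar\mu_n|\le C_n\epsilon,\qquad \p_\mu\Lambda_n(\epsilon,\mu_n)>0.
\]
If $\mu_n>\mu_c$, then $n^2(n^2-1)<1-\mu_c/(\gamma+H_0)$. Only finitely many $n$ satisfy this inequality, so one constant serves for all of them.

For $m\ne n$ we have $|\bar\mu_m-\bar\mu_n|\ge12(\gamma+H_0)$, and hence $|\ell_m(0,\mu)|\ge11$ on $I$. Apply Lemma \ref{low} to the finitely many $m\le m_0$, and Lemma \ref{high} to the others. We obtain $E>0$ such that, for $0<\epsilon<E$, $\mu\in I$ and $m\ge0$,
\begin{equation}\label{zeros}
\Lambda_m(\epsilon,\mu)=0\quad\text{if and only if}\quad m=n\ \text{ and }\ \mu=\mu_n.
\end{equation}

\medskip\noindent\textbf{\textit{Step 2.}} Fix such an $\epsilon$. If $\mu\in I_n$ and $\mu\ne\mu_n$, then $\cF_S(0,\mu):X^{3+\alpha}\to X^{1+\alpha}$ is injective by Lemma \ref{frechet} and \eqref{zeros}. It has index zero, so it is an isomorphism. By the implicit function theorem, $\mu$ is not a bifurcation point.

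At $\mu=\mu_n$, regard $\cF(\cdot,\mu)$ as a map from $X_e^{3+\alpha}$ to $X_e^{1+\alpha}$. By Lemma \ref{frechet} and \eqref{zeros}, the kernel of $\cF_S(0,\mu_n)$ is spanned by $\cos(n\theta)$. Its range therefore has codimension one. Every function in the range has vanishing $n$-th Fourier coefficient, so
\[
\cF_{\mu S}(0,\mu_n)\cos(n\theta)=\p_\mu\Lambda_n(\epsilon,\mu_n)\cos(n\theta)
\]
is not in the range. Theorem \ref{CRthm} gives a smooth curve of zeros $(S(\tau),\mu(\tau))$ with $\mu(0)=\mu_n$ and $S(\tau)=\tau\cos(n\theta)+O(\tau^2)$ in $X^{3+\alpha}$.

By Lemma \ref{solve}, these zeros yield a smooth curve of classical solutions of \eqref{e1}--\eqref{e7} with free boundaries $r=1-\epsilon+S(\tau)$. They are not radially symmetric for small $\tau\ne0$. Finally, after decreasing $E$ if necessary, the strict bounds on $L,H,F$ hold on $\overline\Omega_*$ at $\tau=0$, by \eqref{Ustar} and $w_1,w_2<0<w_3$. By continuity they hold for small $\tau$.
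\end{proof}

\begin{rem}
The equation $\Lambda_n=0$ says that the linearization of \eqref{e1}--\eqref{e7} is solvable with the boundary perturbation $\cos(n\theta)$. This condition also defines $\mu_n$ in \cite{ZH}, so the two bifurcation points are the same.
\end{rem}

\section{Appendix}
\subsection{Two inequalities in a thin annulus}
For $0<\epsilon\le\frac12$ and $v\in C^1(\overline\Omega_*)$, we have, with an absolute constant $C$,
\begin{align}
\|v\|^2&\le C\epsilon\big(\|v\|_{\Gamma_*}^2+\|\nabla v\|^2\big),\label{thin1}\\
\epsilon\|v\|_{\Gamma_*}^2&\le C\big(\|v\|^2+\|\nabla v\|^2\big).\label{thin2}
\end{align}
Indeed, the Cauchy--Schwarz inequality gives $|v(r,\theta)-v(R,\theta)|^2\le J(\theta):=\epsilon\int_R^1|\p_rv(s,\theta)|^2\,ds$. So each of $|v(r,\theta)|^2$ and $|v(R,\theta)|^2$ is at most twice the other plus $2J(\theta)$. Integrating these two bounds over $\Omega_*$, where $\frac12\le r\le1$, gives \eqref{thin1} and \eqref{thin2}.

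\subsection{Two facts about H\"older spaces}\label{holder}
First, let $g$ be a smooth function on an open set. On a compact smooth domain or on the circle, the composition map $v\mapsto g\circ v$ is smooth on the set of $C^{l+\alpha}$ functions with values in that open set.

Second, by \cite[Theorem 6.31]{GT}, the map $v\mapsto(\Delta v,\,(\p_\bn v+v)|_{\p\Omega_*})$ is an isomorphism from $C^{2+\alpha}(\overline\Omega_*)$ onto $C^\alpha(\overline\Omega_*)\times C^{1+\alpha}(\p\Omega_*)$. The three left-hand sides of
\[
\Delta W+A_0W+A_1\p_rW=g_1\ \text{ in }\Omega_*,\qquad \p_rW=g_2\ \text{ on }r=1,\qquad -\p_rW+BW=g_3\ \text{ on }\Gamma_*
\]
define an operator that differs from four copies of this map by lower order terms, which are compact. It is thus Fredholm of index zero, and it is an isomorphism whenever it is injective. Taking $g_2=0$ gives the statement used in Lemma \ref{solve}.

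\end{document}
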